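# Spectral gaps of $q$-deformed valence-bond chains of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q$-deformed Majumdar–Ghosh and spin-1 valence-bond-solid models are the first two members of a family of $U_q(su(2))$-invariant projector chains, one for each spin $s$. We find all ground states of this family and determine the order of the gap in both parameters. The smallest gap over all chain lengths is $\exp(-\Theta(\Lambda))$ up to constant factors, where $\Lambda=2+\min(s,1/|\ln q|)$. It is therefore exponentially small in the spin at the isotropic point, while any fixed deformation gives a gap uniform in the spin. For the $q$-deformed Majumdar–Ghosh model we also show that the gap is $1-2q+O(q^2)$ at small $q$.

## 1. Introduction

Chains with valence-bond ground states are among the few antiferromagnets whose low-energy properties can be established exactly. The basic examples are the Majumdar–Ghosh model [1] and the valence-bond-solid (VBS) model of Affleck *et al.* [2]. Batchelor and Yung [3] deformed both by using projectors of $U_q(su(2))$ in place of those of $su(2)$. Their main result was the deformed Majumdar–Ghosh chain, which they stated, without proof, to be massive for all $q$.

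Here we treat every spin. Let $s\in\{\frac12,1,\frac32,\dots\}$, $n=\lfloor s\rfloor$ and $q>0$. On $N\ge3$ sites of spin $s$ consider

$$
H_N=\sum_{j=1}^{N-1}\mathcal P^{(>2s-n)}_{j,j+1}+(2s-2n)\sum_{j=1}^{N-2}\mathcal P^{(>s)}_{j,j+1,j+2},\tag{1}
$$

where $\mathcal P^{(>J)}$ projects onto total $U_q(su(2))$ spin greater than $J$. The second sum is present only for half-odd-integer $s$. The cases $s=\frac12$ and $s=1$ are the two models of Ref. 3, studied also in Refs. 4 and 5.

For integer $s$, (1) is the deformed spin-$s$ VBS chain, whose correlations and entanglement are known [6–9]. For half-odd-integer $s$ it deforms a model of Rachel [10], who argued that the two weakly dimerised states are its only ground states and gave numerical evidence at $s=\frac32$.

Once the ground space of a chain is known to be of matrix product form, general theorems give a gap at each fixed $s$ and $q$ [11,12]. Good numerical lower bounds can be computed one model at a time [13,14]. These results do not say how the gap depends on $s$ and $q$, and we know of no earlier determination of this dependence.

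Let $\gamma_N$ be the smallest nonzero eigenvalue of $H_N$, and put

$$
\gamma(s,q)=\inf_{N\ge3}\gamma_N,\qquad \Lambda=2+\min\big(s,\,1/|\ln q|\big).
$$

**Theorem.** *There are absolute constants $c_0,C>0$ such that the following hold for all $s$ and all $q>0$.*

1. *The ground states of $H_N$ are spanned by the states with alternately $n$ and $2s-n$ valence bonds between neighbours and arbitrary edge spins. The degeneracy is $(s+1)^2$ for integer $s$. Otherwise it is $(n+1)^2+(n+2)^2$ for even $N$ and $2(n+1)(n+2)$ for odd $N$.*
2. *The gap satisfies*
$$e^{-C\Lambda}\le\gamma(s,q)\le Ce^{-c_0\Lambda}.$$
3. *For integer $s$, also $\limsup_{N\to\infty}\gamma_N\le Ce^{-c_0\Lambda}$.*
4. *On a ring of $N\ge8$ sites every nonzero eigenvalue is at least $e^{-C\Lambda}$. There is one zero-energy state for integer $s$. Otherwise there are two for even $N$ and none for odd $N$.*

For integer $s$ the correlation length is $1/\ln([s+2]/[s])$ [8], which is comparable to $\Lambda-2$. The gap is thus exponentially small in the correlation length. This is new even at $q=1$, where we find $e^{-Cs}\le\gamma\le\mathrm{poly}(s)\,(27/64)^s$. We do not determine the constant in the exponent. For half-odd-integer $s$ our upper bound comes from chains of length about $2\Lambda$, and we do not claim it as $N\to\infty$.

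Section 2 treats three and four sites, and Section 3 estimates the norms of valence-bond states of any length. The theorem is proved in Section 4. Section 5 returns to the Majumdar–Ghosh case.

We first fix notation. Reflecting the chain replaces $q$ by $1/q$, so we take $q=e^{-h}\le1$. Formulas at $q=1$ are understood as limits. Put $Q=q^2$, $(Q)_k=\prod_{i=1}^k(1-Q^i)$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$. All binomial coefficients are formed from $[k]!$.

Let $V_a$ be the module of spin $a/2$. It is the image of the Jones–Wenzl projector $P_a$ on $a$ spin-$\frac12$ strands. We use the Temperley–Lieb calculus [15,16]. A valence bond is a cup, a closed loop equals $[2]$, and $P_a$ kills any cup or cap on two of its strands and absorbs smaller projectors. (Each cup or cap carries a sign $(-1)^p$, where $p$ counts the strands to its left.)

Let $\iota:V_a\otimes V_b\to V_{a+1}\otimes V_{b+1}$ insert one bond. The summand $V_{a+b-2k}$ of $V_a\otimes V_b$ is the image of $\iota^kP_{a+b-2k}$. By the theta-net formula [15], this map multiplies squared norms by

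$$
\theta(a,b,k)=\binom{a+b-k+1}{k}\Big/\binom ak\binom bk .\tag{2}
$$

On $V_a\otimes V_b$ we then have

$$
1=\sum_i\frac{\iota^iP_{a+b-2i}\,\iota^{\dagger i}}{\theta(a,b,i)},\qquad
P_{a+b}=\sum_i(-1)^i\frac{\binom ai\binom bi}{\binom{a+b}i}\,\iota^i\iota^{\dagger i}.\tag{3}
$$

The second identity is Newton interpolation at the nodes $y_k=[k][a+b+1-k]$, since by (2) $\iota^i\iota^{\dagger i}$ equals $\prod_{r<i}(y_k-y_r)/([a-r][b-r])$ on the $k$th summand. We also use the expansion [16]

$$
P_b=\sum_{j=0}^{b-1}(-1)^j\frac{[b-j]}{[b]}\,(1\otimes P_{b-1})\,e_1e_2\cdots e_j ,\tag{4}
$$

where the $e_i$ are the Temperley–Lieb generators.

Below, $C$ denotes absolute constants that may change from line to line. We write $X\lesssim Y$ for $X\le e^{C\Lambda}Y$, and $X\approx Y$ if also $Y\lesssim X$. For $m\le6s+7$,

$$
1\le q^{k(m-k)}\binom mk=\frac{(Q)_m}{(Q)_k(Q)_{m-k}}\le\min\big(2^m,e^{\pi^2/12h}\big)\lesssim1 .\tag{5}
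$$

Hence, for $a,b\le2s+2$, we have $\theta(a,b,k)\approx q^{-k}$, and the $i$th coefficient of $P_{a+b}$ in (3) has modulus $\approx q^{i^2}$. Likewise all singular values of $q^{m/2}\iota^m$, as a map into $V_a\otimes V_b$, are $\approx1$.

## 2. Short chains

### 2.1. Three sites

A *pattern* on $V_a\otimes V_b\otimes V_c$ is a planar diagram with $\alpha$ bonds between sites 1 and 2, $\beta$ bonds between sites 2 and 3, and $\mu$ bonds between sites 1 and 3. We allow $\mu>0$ only if $\alpha+\beta=b$. The remaining $t$ strands are free and end on $P_t$, so a pattern is a map from $V_t$. Call a sum of images of patterns a *pattern subspace*.

**Lemma 1.** *Let $a,b,c\le2s+2$. The space $V_a\otimes V_b\otimes V_c$ is the direct sum of the images of the patterns, and the associated coordinate projections have norm $\lesssim1$. In particular, any two pattern subspaces satisfy*
$$\operatorname{dist}(f,\mathcal E\cap\mathcal F)\lesssim\operatorname{dist}(f,\mathcal E)+\operatorname{dist}(f,\mathcal F).$$

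*Proof.* Different $t$ give orthogonal subspaces, so fix $t$, and with it the total number $p$ of bonds. A pattern $v_\alpha$ is then determined by $\alpha$. Write $v_\alpha=\iota_1^\alpha w$, where $\iota_j$ acts on sites $j,j+1$. The pattern $w$ has labels $a'=a-\alpha$, $b'=b-\alpha$, $c$. It has no 1–2 bonds, and $k=p-\alpha$ bonds ending on site 3.

The maps $u_\alpha=\iota_1^\alpha P_{a'+b'}w$ form the usual orthogonal coupled basis, with

$$u_\alpha^\dagger u_\alpha=\theta(a,b,\alpha)\,\theta(a'+b',c,k)\approx q^{-p}.$$

We claim that $\iota_1^\dagger w=zw'$ with $|z|\le1$. Here $w'$ is the pattern on $(a'-1,b'-1,c)$ with no 1–2 bonds and $k-1$ other bonds, and $z=0$ if there is no such pattern.

Suppose $k\le b'$. All strands of site 1 are free, so $P_{a'}$ is absorbed in $P_t$. Expand $P_{b'}$ by (4). Each term caps two free strands or two strands ending on site 3, and so vanishes, except for $j=b'-k$. That term gives $w'$, with $|z|=[k]/[b']$.

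Suppose $k>b'$. Now $P_{b'}$ is absorbed in $P_c$. The mirror image of (4), applied to $P_{a'}$, leaves only $j=k-b'$, with $|z|=[a'+b'-k]/[a']$. This proves the claim.

Iterating the claim and applying (3) to $w$ gives numbers $|Z_{\alpha,i}|\le1$ such that

$$
v_\alpha=\sum_{i\ge0}\frac{Z_{\alpha,i}}{\theta(a',b',i)}\,u_{\alpha+i},\qquad
u_\alpha=\sum_{i\ge0}(-1)^i\frac{\binom{a'}i\binom{b'}i}{\binom{a'+b'}i}Z_{\alpha,i}\,v_{\alpha+i}.
$$

In both triangular matrices the entries on the $i$th diagonal are $\lesssim q^i$. Since $\sum_{i\le2s+2}q^i\le C\Lambda$, both matrices have norm $\lesssim1$. Hence $\|\sum v_\alpha x_\alpha\|^2\approx q^{-p}\sum\|x_\alpha\|^2$ for all $x_\alpha\in V_t$, and the lemma follows. ∎

The ranges of $\iota_1^m$ and $\iota_2^m$ are the pattern subspaces $\alpha\ge m$ and $\beta\ge m$. Take $a=b=c=2s$. The kernels of the two-site terms of $H_3$ are $\alpha\ge n$ and $\beta\ge n$. Total spin at most $s$ means $\alpha+\beta+\mu\ge2s$, which is equivalent to $\alpha+\beta=2s$. Lemma 1 therefore gives part 1 of the theorem for $N=3$, together with $\gamma_3\gtrsim1$.

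### 2.2. Four sites

For $s=n+\frac12$ we also need $N=4$. Let $\varepsilon^2=\langle f,H_4f\rangle$ and $T_j=q^{n/2}\iota_j^n$.

The vector $f$ is within $\varepsilon$ of some $T_2f'$. By Lemma 1, $T_2f'$ is at distance $\lesssim\varepsilon$ from each of the ranges of $T_2T_1$ and $T_2T_3$. Thus $f'$ is at distance $\lesssim\varepsilon$ from each of the ranges of $T_1$ and $T_3$. The projectors onto these two ranges commute, so

$$\|f-T_1T_2T_3g\|\lesssim\varepsilon\quad\text{for some } g\in V_{n+1}\otimes V_1\otimes V_1\otimes V_{n+1}.$$

The map $T_1T_2$ preserves the total spin of sites 1–3. The first three-site term therefore gives $\|(P_{2n+3}\otimes1)T_3g\|\lesssim\varepsilon$. By absorption this vector is $q^{n/2}\iota^n(P_{n+3}\otimes1)g$, so $\|(P_{n+3}\otimes1)g\|\lesssim\varepsilon$. Similarly $\|(1\otimes P_{n+3})g\|\lesssim\varepsilon$.

Split the two middle factors as $V_0\oplus V_2$. Both projectors vanish on the $V_0$ part, which is the range of $\iota_2$. On $V_{n+1}\otimes V_2\otimes V_{n+1}$ their kernels are the pattern subspaces $\alpha\ge1$ and $\beta\ge1$. Modulo the $V_0$ part, the intersection of these kernels is the range of $\iota_1\iota_3$.

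By Lemma 1, $g$ is at distance $\lesssim\varepsilon$ from $\operatorname{ran}\iota_2+\operatorname{ran}\iota_1\iota_3$. The image of this space under $T_1T_2T_3$ is the span of the two dimerised families, which is annihilated by $H_4$. This identifies $\ker H_4$ and shows that $\gamma_4\gtrsim1$.

## 3. Norms of valence-bond states

### 3.1. The transfer matrix

Let $\omega_a$ be the unit singlet in $V_a\otimes V_a$, and put $D_{ab}=[a+1][b+1]/[a+b+1]$. Given bond numbers $a_0,\dots,a_L$, define a map from the edge space $V_{a_0}\otimes V_{a_L}$ to a chain of $L$ sites by

$$
\Gamma=\bigotimes_{j=1}^L\Big(D_{a_{j-1}a_j}^{1/2}P_{a_{j-1}+a_j}\Big)\,\big(1\otimes\omega_{a_1}\otimes\cdots\otimes\omega_{a_{L-1}}\otimes1\big).
$$

For invariant operators $X$ on $V_a\otimes V_b$ and $Y$ on $V_b\otimes V_c$, let

$$X*Y=(1\otimes\omega_b^\dagger\otimes1)(X\otimes Y)(1\otimes\omega_b\otimes1).$$

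This product is associative and preserves positivity. The Gram operator $G=\Gamma^\dagger\Gamma$ is the $*$-product of the $L$ factors $D_{ab}P_{a+b}$.

Rotate the diagram of $X$ through a right angle and divide by $\sqrt{[a+1][b+1]}$. This gives an intertwiner $V_b\otimes V_b\to V_a\otimes V_a$, and it turns $*$ into composition. Let $x_l(X)$, $0\le l\le\min(a,b)$, be its value on spin $l$, relative to the normalised embeddings $\iota^{b-l}P_{2l}$ and $\iota^{a-l}P_{2l}$. These numbers determine $X$, and $x_l(X*Y)=x_l(X)x_l(Y)$.

The number $\tau(X)=x_0(X)$ is the closure of the diagram divided by $[a+1][b+1]$. Thus $\tau(D_{ab}P_{a+b})=1$ and $X*1=\tau(X)1$. It follows that

$$
X\ge0,\quad u\le Y\le v\quad\Longrightarrow\quad u\,\tau(X)\le X*Y\le v\,\tau(X)\tag{6}
$$

for scalars $u,v$. The same holds for $Y*X$.

Define

$$
\nu_l(a)=\frac{[a]!\,[a+1]!}{[a-l]!\,[a+l+1]!}=q^{l(l+1)}\frac{(Q)_a(Q)_{a+1}}{(Q)_{a-l}(Q)_{a+l+1}},
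$$

with $\nu_l(a)=0$ for $l>a$. On $V_a\otimes V_b$ let $E_k=[k+1]\,\iota^k\iota^{\dagger k}$. Then $E_k\ge0$, $E_0=1$, and

$$
x_l(E_k)=\frac{\nu_l(k)}{\sqrt{\nu_l(a)\nu_l(b)}},\qquad x_l(D_{ab}P_{a+b})=(-1)^l\sqrt{\nu_l(a)\nu_l(b)}.\tag{7}
$$

For the first formula, the rotation of $\iota^k\iota^{\dagger k}$ is $\iota^{a-k}\iota^{\dagger(b-k)}$, and (2) gives $\theta(a,a,a-l)=[l]!^2[a+1]/([2l+1]!\,\nu_l(a))$.

For the second, take $E_l$ on $V_l\otimes V_a$ and on $V_b\otimes V_l$. The product $E_l*P_{a+b}*E_l$ is proportional to a partial trace of $P_{a+b}$, hence to $P_{2l}$. Comparing $\tau$ gives $E_l*(D_{ab}P_{a+b})*E_l=D_{ll}P_{2l}$. Only the term $i=l$ of (3) contributes to $x_l(D_{ll}P_{2l})$, and it gives $(-1)^l\nu_l(l)$. This proves (7). For $a=b$ these are the known transfer matrix eigenvalues [8].

### 3.2. The smallest norm

The lower bound on the gap rests on the next estimate. Put

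$$\varphi(L)=\ln\Lambda+\Lambda\,\frac{\ln 2L}{L}.$$

**Lemma 2.** *Let $L\ge2$ and $0\le a_j\le s+2$. Then*
$$e^{-C\varphi(L)}\le G\le2\Lambda,\qquad\|G-1\|\le C\Lambda e^{-L/\Lambda}.$$
*If $L$ is even, then also $G\ge1-3e^{-L/\Lambda}$.*

The proof writes $G$ as an average of the $E_k$ over a decreasing Markov chain. The identity behind it is an instance of Bailey's lemma [17]. At $q=1$ it is Chiribella's decomposition of the measure-and-prepare channel [18].

*Proof.* We have $D_{ab}\le\min(a+1,(1-Q)^{-1})\le2\Lambda$, so $G\le2\Lambda$ by (6).

For $0\le k\le\min(a,b)$ put

$$
p^+(a,b;k)=\frac{Q^{k(k+1)}(Q)_a(Q)_{a+1}(Q)_b(Q)_{b+1}}{(Q)_k(Q)_{k+1}(Q)_{a-k}(Q)_{b-k}(Q)_{a+b+1}},
$$

and let $p^-$ be the same expression with $Q^{-1}$ in place of $Q$. Both are nonnegative. The $q$-Vandermonde sum reads

$$
\sum_k\frac{Q^{k(k+1)}}{(Q)_{a-k}(Q)_{b-k}(Q)_{k-l}(Q)_{k+l+1}}=\frac{Q^{l(l+1)}(Q)_{a+b+1}}{(Q)_{a-l}(Q)_{b-l}(Q)_{a+l+1}(Q)_{b+l+1}}.
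$$

Since $\nu_l$ is unchanged by $q\to1/q$, it gives

$$
\sum_kp^\pm(a,b;k)\,\nu_l(k)=q^{\pm l(l+1)}\nu_l(a)\nu_l(b).
$$

The case $l=0$ shows that $p^\pm$ are probability distributions.

Start from $k_0=a_0$. Draw $k_j$ from $p^+(k_{j-1},a_j;\cdot)$ for odd $j$, and from $p^-(k_{j-1},a_j;\cdot)$ for even $j$. The sequence $k_j$ is nonincreasing. For even $L$ the powers of $q$ cancel, so that

$$\mathbb E\,\nu_l(k_L)=\prod_{j=0}^L\nu_l(a_j).$$

Comparison with (7) yields

$$
G=\mathbb E\,E_{k_L}\ \ge\ w_L:=\Pr(k_L=0)\qquad(L\text{ even}).\tag{8}
$$

For odd $L$, (6) gives $G\ge w_{L-1}$. It remains to estimate $w_L$, which is nondecreasing in $L$.

The function $\nu_1(k)=[k]/[k+2]$ is increasing and satisfies

$$Q\frac{k}{k+2}\le\nu_1(k)\le\min\Big(Q,\frac k{k+2}\Big).$$

Hence $\nu_1(a_j)\le e^{-1/\Lambda}$. For even $L$, Markov's inequality gives

$$1-w_L\le[3]\,\mathbb E\,\nu_1(k_L)\le[3]\,Q\,e^{-L/\Lambda}\le3e^{-L/\Lambda}.$$

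For $L\ge3$, let $L'$ be the largest even number below $L$ and apply (8) to the first $L'$ sites. This gives $G=w_{L'}+(1-w_{L'})X$, with $0\le X\le2\Lambda$ by (6). The bound on $\|G-1\|$ follows, and for $L=2$ it is trivial.

For short chains we use

$$
p^+(k,a;0)=\prod_{i=2}^{k+1}\frac{1-Q^i}{1-Q^{a+i}}.\tag{9}
$$

By (5) this is $\gtrsim1$, so $w_2\gtrsim1$. That proves the lower bound on $G$ when $L<34$ or $\Lambda<32$.

Otherwise, let $m$ be the largest even number with $32\le m\le\min(\Lambda,L-2)$, and put $K=16\Lambda/m$. Since $h\le2/\Lambda$, for $k>K$ we have

$$1-\nu_1(k)\le2h+2/k\le m/(4\Lambda).$$

On the other hand, $\mathbb E(1-\nu_1(k_m))\ge1-e^{-m/\Lambda}\ge m/(2\Lambda)$. Therefore $\Pr(k_m\le K)\ge m/(4\Lambda)\ge1/\Lambda$.

The next step uses $p^+$. Each factor in (9) is at least $\max(i/(a+i),1-Q^i)$, which is at least $i/(2\Lambda)$ for $i\le\Lambda$. Put $j=\lfloor K\rfloor+1\le17\Lambda/m$. For $k\le K$, (9) is then at least

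$$\frac{j!}{(2\Lambda)^j}\ge\Big(\frac j{2e\Lambda}\Big)^j\ge m^{-17\Lambda/m}.$$

Thus $w_{m+2}\ge\Lambda^{-1}m^{-17\Lambda/m}\ge e^{-C\varphi(L)}$. ∎

### 3.3. The two dimerisations

For an interval $I$ of length $L$, let $\Gamma_I$ be the map $\Gamma$ with bond numbers alternating between $n$ and $2s-n$. For half-odd-integer $s$ there are two such maps, $\Gamma'$ and $\Gamma''$, and $\Gamma_I$ is their sum on the direct sum of the edge spaces.

Let $\mathcal K_I$ be the range of $\Gamma_I$, and let $\kappa_I$ be the ratio of the largest to the smallest eigenvalue of $\Gamma_I^\dagger\Gamma_I$. Put $r=2$ for integer $s$ and $r=3$ otherwise.

**Lemma 3.** *For $L\ge r$ we have $\kappa_I\le e^{C\varphi(L)}$. There is an integer $L_0\le C\Lambda^3$ such that $\kappa_I\le5/3$ for all $L\ge L_0$.*

*Proof.* For integer $s$ this is Lemma 2. Otherwise, let $\eta$ be the largest overlap between unit vectors in the ranges of $\Gamma'$ and $\Gamma''$. The cross terms change the ratio by at most a factor $(1+\eta)/(1-\eta)$, so it suffices to estimate $\eta$.

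For $L=3$ the ranges are the disjoint pattern subspaces $(\alpha,\beta)=(n+1,n)$ and $(n,n+1)$. Lemma 1 gives $1-\eta\gtrsim1$. Enlarging $I$ cannot increase $\eta$, which covers $L<12$.

Call a block of sites *marked* if it has even length and both its edge labels in $\Gamma'$ are $n+1$. Its edge labels in $\Gamma''$ are then $n$. The projector $Z$ onto spin $n+1$ of a marked block kills $\Gamma''$, while

$$\Gamma'^\dagger Z\Gamma'=G_{\rm left}*(G_{\rm block}P_{2n+2})*G_{\rm right},\qquad\tau(P_{2n+2})\ge1/(2\Lambda).$$

For $L\ge12$, choose a marked block such that it and the part to its left both have length at least $L/3$. Lemma 2 and (6) give $\Gamma'^\dagger Z\Gamma'\ge e^{-C\varphi(L)}$. Hence $1-\eta^2\ge e^{-C\varphi(L)}$.

For large $L$, take $M=\lfloor(L-1)/(2\lceil\Lambda\rceil)\rfloor$ disjoint marked blocks of length $2\lceil\Lambda\rceil$. On each of them $G_{\rm block}\ge\frac12$. The projector $W=\prod_i(1-Z_i)$ fixes the range of $\Gamma''$.

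The operator $\Gamma'^\dagger W\Gamma'$ is a $*$-product. It has $M$ factors that are at most $2\Lambda$ and have $\tau\le1-1/(4\Lambda)$, and its other factors have $\tau=1$. Since $\Gamma'^\dagger\Gamma'\ge\frac12$, (6) gives

$$\eta^2\le4\Lambda\big(1-1/(4\Lambda)\big)^{M-1}.$$

This and $\|G-1\|$ are as small as required once $L\ge C\Lambda^3$. ∎

## 4. The gap

### 4.1. Joining two intervals

Regard $\mathcal K_I$ as a subspace of the whole chain, and let $F_I$ project onto its orthogonal complement. For two projectors $F,F'$, let $\vartheta$ be the smallest angle between their kernels after the intersection is removed. We use the standard inequalities (see [11] for the second)

$$
F+F'\ge(1-\cos\vartheta)\,F\vee F',\qquad FF'+F'F\ge-\cos\vartheta\,(F+F').\tag{10}
$$

Estimates of $\vartheta$ through Gram operators close to a product appear in Refs. 11 and 19. We need a version valid for any $\kappa_I$, and obtain it by the argument of Wielandt's inequality.

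**Lemma 4.** *Let $A,B,B'$ be consecutive intervals with $|B|\ge r$. Then $\mathcal K_{AB}\cap\mathcal K_{BB'}=\mathcal K_{ABB'}$, and the angle between these two spaces satisfies $\cos\vartheta\le(\kappa_B-1)/(\kappa_B+1)$.*

*Proof.* Both spaces lie in the range of the injective map $U=1\otimes\Gamma_B\otimes1$. In each dimerisation sector, the preimage of $\mathcal K_{AB}$ constrains only $A$ and the left edge spin of $B$. The preimage of $\mathcal K_{BB'}$ constrains only $B'$ and the right edge spin. The preimages $\mathcal E,\mathcal F$ therefore have commuting projectors, and $U(\mathcal E\cap\mathcal F)=\mathcal K_{ABB'}$.

Take unit vectors $x\in U\mathcal E$ and $y\in U\mathcal F$ orthogonal to this intersection. Modulo the intersection, $x=Ue$ and $y=Uf$, where $e$, $f$ and $\mathcal E\cap\mathcal F$ are mutually orthogonal. Now $\|x\pm y\|$ is the distance from $U(e\pm f)$ to $U(\mathcal E\cap\mathcal F)$. Both values of $\|x\pm y\|^2/(\|e\|^2+\|f\|^2)$ thus lie between the extreme eigenvalues of $U^\dagger U$. Hence

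$$\frac{1+\operatorname{Re}\langle x,y\rangle}{1-\operatorname{Re}\langle x,y\rangle}\le\kappa_B .\qquad∎$$

Section 2 gives $\ker H_N=\mathcal K_{[1,N]}$ for $3\le N\le r+1$. Lemma 4 extends this to all $N$ by induction. The degeneracies follow from the injectivity of $\Gamma_I$. This proves part 1.

### 4.2. The lower bound

We use a recursion over lengths, of the kind used in Ref. 20. For $N\ge r+2$ put $M=\lceil(N+\max(r,N/3))/2\rceil<N$. The intervals $[1,M]$ and $[N-M+1,N]$ overlap in an interval $B$ with $|B|\ge\max(r,N/3)$. The Hamiltonian $H_N$ is at least half the sum of their Hamiltonians. By (10) and Lemma 4,

$$
\gamma_N\ge\frac{\gamma_M}{\kappa_B+1}\ge e^{-C\varphi(|B|)}\gamma_M .
$$

Start from any $N\le4L_0$ and iterate down to the cases of Section 2. We have $M\le3N/4$ for $N\ge12$. There are thus at most $C\ln\Lambda$ steps, and the sum of $\ln(2|B|)/|B|$ over all steps is bounded. Consequently

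$$
\gamma_*:=\min_{3\le N\le4L_0}\gamma_N\ge e^{-C(\Lambda+\ln^2\Lambda)}\gtrsim1 .
$$

For $N>4L_0$ we finish as in Ref. 11. Divide the chain into blocks $B_i$ with lengths between $L_0$ and $2L_0$, and put $\tilde H=\sum_iF_{B_iB_{i+1}}$. Then $H_N\ge\frac12\gamma_*\tilde H$, and the two operators have the same kernel. Neighbouring terms of $\tilde H$ have $\cos\vartheta\le\frac14$, and the other terms commute. By (10), $\tilde H^2\ge\frac12\tilde H$. Hence $\gamma_N\ge\gamma_*/4$, which is the lower bound in part 2.

On a ring, take two arcs that cover it and overlap in two separate intervals $B_1,B_2$ of length $r$. Every term of the Hamiltonian lies in one of the arcs. Repeat the proof of Lemma 4 with $\Gamma_{B_1}\otimes\Gamma_{B_2}$ in place of $\Gamma_B$. The preimages again have commuting projectors. Their intersection has one dimension for each alternating sequence of bond numbers that closes around the ring. Every nonzero eigenvalue is at least $\gamma(s,q)/(\kappa_{B_1}\kappa_{B_2}+1)\gtrsim1$. This proves part 4.

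### 4.3. The upper bound

For $s=\frac12$ there is nothing to prove, since $\Lambda\le\frac52$ and $\gamma_3=1$. Let $s\ge1$, and put $b=2s-n+1$ and $m=n-1$. Define

$$
\rho=\prod_{i=1}^m\frac{[i][2b+i]}{[b+i]^2}=\prod_{i=1}^m\Big(1-\frac{[b]^2}{[b+i]^2}\Big).
$$

We have $[b]/[b+i]\ge q^ib/(b+i)\ge1/(2e)$ for $i\le\min(m,1/h)$. Hence

$$\rho\le\big(1-1/(4e^2)\big)^{\Lambda-5}.$$

At $q=1$, Stirling's formula shows that $\rho$ is $(27/64)^s$ up to a power of $s$. Since $[x+1]/[x]$ is decreasing, (2) gives

$$
\theta(b+m,b+m,m)=\prod_{i=1}^m\frac{[i][2b+1+i]}{[b+i]^2}\le[m+1]\,\rho .\tag{11}
$$

Take $N=2\lceil\Lambda\rceil$ and the bond numbers $b,m,b,\dots,m,b$. Let $\Phi=\Gamma x$, with $x$ a unit vector of spin $b$. Ground states have spin at most $b-1$, so $\Phi$ is orthogonal to them. Also $\|\Phi\|^2\ge\frac12$ by Lemma 2.

Any three consecutive sites of $\Phi$ have spin at most $s$, and the links carrying $b$ bonds cost no energy. On each of the $N/2$ other links, the two-site term selects the top spin $b$. On that spin the two-site Gram operator equals

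$$\frac{D_{bm}^2\,\theta(b+m,b+m,m)}{[m+1]}\le4\Lambda^2\rho .$$

By (6), each such link contributes at most this amount to $\langle\Phi,H_N\Phi\rangle$. Thus $\gamma_N\le4N\Lambda^2\rho$, which completes part 2.

For part 3, let $s=n$, so that $b=n+1$. We use a single broken bond, as in Ref. 13. On the middle link of a long VBS state, replace $\omega_n$ by the unit vector

$$\chi=\iota^{n-1}\chi_1\big/\sqrt{\theta(n,n,n-1)},$$

where $\chi_1\in V_1\otimes V_1$ is a unit triplet. Take unit edge spins and call the resulting state $\Phi$.

As $N\to\infty$, the maps $\Gamma$ of the two halves become isometric by Lemma 2. Since $\chi\perp\omega_n$, the distance from $\Phi$ to the ground space tends to 1.

Only the middle term of $H_N$ contributes to the energy. Up to the factor $D_{nn}/\sqrt{\theta(n,n,n-1)}$, the two middle sites are obtained by applying $\iota^{n-1}$ to a vector of $V_{n+1}\otimes V_{n+1}$, and the middle term selects its top spin. The Gram operators of the remaining two pieces tend to 1. Therefore (2) and (11) give

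$$
\limsup_{N\to\infty}\gamma_N\le D_{nn}^2\,\frac{\theta(2n,2n,n-1)}{\theta(n,n,n-1)}\le4\Lambda^2\,\frac{[2][3][n]^2}{[n+1][n+2]}\,\rho\le24\Lambda^2\rho .
$$

The theorem is proved. ∎

The upper bounds also hold if the projectors in (1) are replaced by any positive operators of norm at most 1 with the same kernels, since these lie below the projectors.

## 5. Properties of the $q$-deformed Majumdar–Ghosh model

At $s=\frac12$ the theorem gives a gap bounded below uniformly in $N$ and in $q>0$. This proves the statement of Ref. 3 that the model is massive. At strong deformation the gap can be located more precisely. With $\delta=q+q^{-1}$, we show that

$$
1-\frac2{\delta-1}\ \le\ \gamma\big(\tfrac12,q\big)\ \le\ \Big(1-\frac2{\delta^2}\Big)\Big(1-\frac2{\delta+1}\Big).\tag{12}
$$

Let $R_j$ be the projector $P_3$ centred on site $j$. By (3), $P_3=1-([2]/[3])\,\iota\iota^\dagger$ on $V_2\otimes V_1$ and on $V_1\otimes V_2$. Now apply (2).

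- The operator $R_jR_{j+1}R_j$ is supported on $V_3\otimes V_1$, where its eigenvalues are $1$ and $1-[2][4]/[3]^2=1/[3]^2$.
- The operator $R_jR_{j+2}R_j$ is supported on $V_3\otimes V_2$, where its eigenvalues are $1-[k][6-k]/[3]^2=[3-k]^2/[3]^2$ for $k=0,1,2$.

The two values of $\cos\vartheta$ are therefore $1/[3]$ and $\delta/[3]$. More distant terms commute, and $[3]=\delta^2-1$. By (10),

$$H_N^2\ge\Big(1-\frac{2(1+\delta)}{\delta^2-1}\Big)H_N,$$

which is the lower bound in (12).

For the upper bound we deform the spinon state of Shastry and Sutherland [21]. Take $N$ odd. Let $|j\rangle$ have an up spin at the odd site $j$ and normalised dimers elsewhere. Then $\langle j|j'\rangle=\delta^{-|j-j'|/2}$.

Only $R_j$ fails to annihilate $|j\rangle$. Hence $H_N$ has no off-diagonal matrix elements between these states. For interior $j$, two partial traces of $P_3$ give

$$\langle j|H_N|j\rangle=[4]/\delta^3=1-2/\delta^2.$$

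The sum of the $M$ interior states has squared norm $M(\delta+1)/(\delta-1)+O(1)$. Its projection on the ground space has norm $O(1)$. Letting $N\to\infty$ gives the upper bound in (12).

The two bounds agree to first order, so

$$\gamma\big(\tfrac12,q\big)=1-2q+O(q^2)\qquad(q\to0).$$

The leading term is the value found in Ref. 3 for odd chains at $q=0$.
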